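\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\sv}{\mathbf{s}}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\rank}{rank}

\title{Existence of Vessiot Connections by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Fesser and Seiler states that Vessiot's step-by-step construction of integral distributions succeeds precisely for involutive differential equations. A short, self-contained proof is given, in which a dimension count replaces the explicit matrix computations. The accompanying rank conditions need a correction: the matrices must be contracted with all relations from the earlier steps, since otherwise one implication is false. For analytic involutive equations, flat Vessiot connections are obtained from the Cauchy--Kovalevskaya theorem.

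\smallskip\noindent
\emph{Mathematics Subject Classification:} 35A30; 35N10; 58A20
\end{abstract}

\tableofcontents

\section{Introduction}

The tangent spaces of solutions of a differential equation are much easier to find than the solutions themselves. Cartan \cite{Cartan} built the candidates, the integral elements, one dimension at a time, and this idea underlies the theory of exterior differential systems \cite{BCG}. Vessiot \cite{Vessiot} worked instead with vector fields, chosen one after the other subject to conditions on their Lie brackets. Later accounts of his method are \cite{Fackerell,Stormark}; an application to singularities can be found in \cite{LRSS}.

Fesser and Seiler \cite{FS} asked when every choice made in this process can be continued. Their main theorem says that, in $\delta$-regular coordinates, this happens exactly for the equations which are involutive in the sense of the formal theory \cite{Pommaret,Seiler}. Their proof passes to a first-order normal form and uses explicit obstructions to involution computed in \cite{Fesser}. These are compared, case by case, with the entries of a block matrix in row echelon form. Two further computations and the Cartan--K\"ahler theorem then lead to flat Vessiot connections. We know of no later simplification of these arguments.

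Our aim is to show that none of these computations is needed. The complete solutions of Vessiot's linear system are the points of the prolonged equation, and the kernel at each step is a subspace of the symbol whose dimension is known. Adding up dimensions shows that no step restricts the earlier ones exactly when the system is consistent and Cartan's test holds. The argument applies directly in any order. It also reveals that the rank conditions by which \cite{FS} expresses the success of a step are too strong if the contraction of matrices described there is taken literally. We prove the equivalence for the conditions which do express this success. For the literal ones, we prove one implication and give a counterexample to the other.

The ingredients are classical. The count is the one behind Cartan's inequality for tableaux \cite[Chapter~IV]{BCG}; for a stepwise form of Cartan's test and its evaluation in coordinates, see \cite[Section~1.1]{Yang} and \cite{Smith}. The relation between integral elements and prolongation goes back to Cartan and is treated in \cite[Section~3]{FS}. To pass from the first prolongation to all higher ones, we need the standard integrability criterion which is quoted in \cite{FS}. We prove it by a reduction in the manner of Janet \cite{Janet}, so that neither Spencer cohomology nor any theorem on exterior systems is required. Beyond calculus and linear algebra we quote only the Cauchy--Kovalevskaya theorem, and only for flat connections.

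The article is divided as follows. Sections~\ref{sec:formal} and~\ref{sec:cnf} provide what we use from the formal theory, and Section~\ref{sec:vessiot} derives Vessiot's linear system. The main theorem is proved in Section~\ref{sec:integral}, where we also discuss the correction. Section~\ref{sec:flat} deals with flat connections. The appendix contains the proof of the integrability criterion.

\section{The formal theory}\label{sec:formal}

Let $\pi\colon\mathcal{E}\to\X$ be a smooth fibred manifold with independent variables $\xv=(x^1,\dots,x^n)$ and dependent variables $\uv=(u^1,\dots,u^m)$. Together with $\xv$, the jet variables $u^\alpha_\mu$ with $|\mu|\le q$ are coordinates on the jet bundle $J_q\pi$. All our considerations are local.

A \emph{differential equation} of order $q\ge1$ is a fibred submanifold $\R_q\subseteq J_q\pi$. We describe it by $\Phi=0$, where the components of $\Phi$ have independent differentials. Its prolongation $\R_{q+r}$ is given by $D_\nu\Phi=0$ for $|\nu|\le r$, with $D_\nu$ the iterated formal derivative. By Hadamard's lemma, a function vanishing on $\R_q$ is a combination of the components of $\Phi$ with smooth coefficients. Hence $\R_{q+r}$ does not depend on the choice of $\Phi$.

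Let $S_\ell$ be the vector space of arrays $v=(v^\alpha_\mu)_{|\mu|=\ell}$, and define the shifts
\[
 \delta_i\colon S_{\ell+1}\to S_\ell,\qquad (\delta_iv)^\alpha_\mu=v^\alpha_{\mu+1_i}.
\]
The \emph{symbol matrix} is $M_q=(\partial\Phi/\partial u^\alpha_\mu)_{|\mu|=q}$, and at each point of $\R_q$ the \emph{symbol} is $\N_q=\ker M_q\subseteq S_q$. Writing the points of $J_{q+1}\pi$ as pairs $(\rho,v)$ with $\rho\in J_q\pi$ and $v\in S_{q+1}$, we have
\begin{equation}\label{eq:D}
 D_i\Phi(\rho,v)=C_i\Phi(\rho)+M_q(\rho)\,\delta_iv,
 \qquad
 C_i=\partial_{x^i}+\sum_{\alpha,\,|\mu|<q}u^\alpha_{\mu+1_i}\partial_{u^\alpha_\mu}.
\end{equation}
Thus the fibre of $\R_{q+1}$ over $\rho\in\R_q$ is either empty or an affine space modelled on the prolonged symbol
\[
 \N_{q+1}=\ker M_{q+1}=\{v\in S_{q+1}:\delta_1v,\dots,\delta_nv\in\N_q\}.
\]

The \emph{class} $\cls u^\alpha_\mu$ of a variable of order $q$ is the least $k$ with $\mu_k\ne0$. Let $c_k$ be the number of such variables of class $k$. We sort the columns of $M_q$ by descending class and let the \emph{index} $\beta_q^{(k)}$ be the number of pivots of class $k$ in a row echelon form. The \emph{Cartan characters} are $\alpha_q^{(k)}=c_k-\beta_q^{(k)}$. The coordinates are \emph{$\delta$-regular} if they maximise $\sum_kk\beta_q^{(k)}$. Throughout, the indices are assumed constant on $\R_q$; in \cite{FS} this assumption is part of the use of the Cartan normal form.

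\begin{definition}
The symbol $\N_q$ is \emph{involutive} if, in $\delta$-regular coordinates, it passes \emph{Cartan's test}
\begin{equation}\label{eq:test}
 \rank M_{q+1}=\sum_{k=1}^nk\beta_q^{(k)}.
\end{equation}
The equation $\R_q$ is \emph{formally integrable} if the projection $\R_{q+r+1}\to\R_{q+r}$ is surjective for every $r\ge0$. It is \emph{involutive} if, in addition, its symbol is involutive.
\end{definition}

We restate the test in terms of the subspaces
\[
 K_j=\{v\in\N_q:\delta_iv=0\ \text{for all}\ i<j\},\qquad 1\le j\le n+1.
\]

\begin{lemma}\label{lem:test}
We have $\dim K_j=\sum_{k\ge j}\alpha_q^{(k)}$, and \eqref{eq:test} holds if, and only if, $\dim\N_{q+1}$ equals $\sum_{k=1}^nk\alpha_q^{(k)}=\sum_{j=1}^n\dim K_j$.
\end{lemma}

\begin{proof}
A vector of $\N_q$ lies in $K_j$ exactly when its components of class less than $j$ vanish. So $K_j$ is the kernel of the block of $M_q$ formed by the columns of class at least $j$. These columns come first, and the block therefore has rank $\sum_{k\ge j}\beta_q^{(k)}$. This gives $\dim K_j$. Every variable of order $q+1$ can be written uniquely as $u^\alpha_{\mu+1_i}$ with $i\le\cls u^\alpha_\mu$. Hence $\dim\N_{q+1}=\sum_kkc_k-\rank M_{q+1}$, and the second assertion follows.
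\end{proof}

\section{The Cartan normal form}\label{sec:cnf}

We assign the class $0$ to the jet variables of order less than $q$. On $T\R_q$, the common kernel of the $dx^i$ and of the differentials of all variables of class at most $k$ is $K_{k+1}$, so these differentials span a codistribution of constant rank. Starting with $\xv$, we adjoin for $k=0,1,\dots,n$ as many variables of class $k$ as possible while keeping the differentials independent. This yields local coordinates on $\R_q$. The adjoined variables are called \emph{parametric} and the other jet variables \emph{principal}. For $k\ge1$ there are $\dim K_k-\dim K_{k+1}=\alpha_q^{(k)}$ parametric variables of class $k$. As the ranks are constant, $\R_q$ is represented by the \emph{reduced Cartan normal form}
\begin{equation}\label{eq:cnf}
 \Phi_z:=z-\phi_z=0\qquad(z\ \text{principal}),
\end{equation}
where $\phi_z$ depends only on $\xv$ and on parametric variables of class at most $\cls z$.

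The prolongation $D_\nu\Phi_z$ is \emph{multiplicative} if $\nu_i=0$ for all $i>\cls z$; this includes $\nu=0$. The following integrability criterion is classical (compare \cite{Goldschmidt,Pommaret,Seiler}).

\begin{proposition}\label{prop:mult}
Assume that \eqref{eq:test} holds on $\R_q$ and that $\R_{q+1}\to\R_q$ is surjective. Then each $\R_{q+r}$ is defined by the multiplicative equations $D_\nu\Phi_z=0$, $|\nu|\le r$, alone, and $\R_q$ is formally integrable.
\end{proposition}

The proof is given in Appendix~\ref{app}. The multiplicative equations form a triangular system and can thus always be solved. Every other equation reduces to them, because a non-multiplicative derivative $D_j$ can be traded for derivatives $D_i$ with $i<j$.

\section{The Vessiot distribution}\label{sec:vessiot}

We identify $w\in S_q$ with the vertical vector $\sum w^\alpha_\mu\partial_{u^\alpha_\mu}$. The \emph{contact distribution} on $J_q\pi$ is the annihilator of the forms $du^\alpha_\nu-\sum_iu^\alpha_{\nu+1_i}dx^i$ with $|\nu|<q$. It is spanned by $S_q$ and the fields $C_i$. Its intersection with $T\R_q$ is the \emph{Vessiot distribution} $\V[\R_q]$. The vectors of $\V[\R_q]$ which project to $\partial_{x^i}$ are thus
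\begin{equation}\label{eq:U}
 U_i=C_i+w_i\qquad\text{with}\quad w_i\in S_q,\quad C_i\Phi+M_qw_i=0.
\end{equation}

\begin{definition}
Vector fields $U_1,\dots,U_n$ on $\R_q$ of the form \eqref{eq:U} define a \emph{Vessiot connection}. Their span is an \emph{integral distribution} if all brackets $[U_i,U_j]$ lie in $\V[\R_q]$. The connection is \emph{flat} if all these brackets vanish.
\end{definition}

If the equations for the $w_i$ in \eqref{eq:U} are solvable at every point, then they have smooth solutions, since $M_q$ has constant rank. We then fix a reference connection $X_i=C_i+\xi_i$. Every other one has the form $U_i=X_i+\zeta_i$ with $\zeta_i\in\N_q$. We set
\[
 \Xi_i=-\delta_i|_{\N_q},\qquad \Theta_{ij}=\delta_j\xi_i-\delta_i\xi_j .
\]
By \eqref{eq:bracket} below, these are the (extended) structure coefficients of \cite[Section~5]{FS}.

\begin{lemma}\label{lem:system}
The bracket $[U_i,U_j]$ lies in $\V[\R_q]$ if, and only if,
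\begin{equation}\label{eq:alg}
 \Xi_i\zeta_j=\Xi_j\zeta_i-\Theta_{ij}.
\end{equation}
At a point $\rho\in\R_q$, the solutions $(\zeta_1,\dots,\zeta_n)$ of the system \eqref{eq:alg}, $1\le i<j\le n$, correspond bijectively to the points of $\R_{q+1}$ over $\rho$. The solution space of the homogeneous system is isomorphic to $\N_{q+1}$.
\end{lemma}

\begin{proof}
The bracket is tangent to $\R_q$ and annihilates $\xv$. So it lies in $\V[\R_q]$ exactly when it annihilates all $u^\alpha_\nu$ with $|\nu|<q$. Now
\begin{equation}\label{eq:bracket}
 [U_i,U_j](u^\alpha_\nu)=U_i(u^\alpha_{\nu+1_j})-U_j(u^\alpha_{\nu+1_i})=
 \begin{cases}
  0,&|\nu|<q-1,\\
  (\delta_jw_i-\delta_iw_j)^\alpha_\nu,&|\nu|=q-1.
 \end{cases}
\end{equation}
With $w_i=\xi_i+\zeta_i$, the condition $\delta_jw_i=\delta_iw_j$ becomes \eqref{eq:alg}. Taken for all $i<j$, it says that $(w_i)^\alpha_\mu$ depends only on $\alpha$ and $\mu+1_i$, that is, $w_i=\delta_iv$ for a unique $v\in S_{q+1}$. By \eqref{eq:D}, the equations in \eqref{eq:U} then mean $(\rho,v)\in\R_{q+1}$. In the same way, the homogeneous solutions are the tuples $(\delta_1v,\dots,\delta_nv)$ with $v\in\N_{q+1}$.
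\end{proof}

\section{The existence theorem for integral distributions}\label{sec:integral}

Vessiot's construction determines $\zeta_1,\zeta_2,\dots,\zeta_n$ in turn. In step $j$, a solution $\zeta_{<j}=(\zeta_1,\dots,\zeta_{j-1})$ of the earlier steps is given, and $\zeta_j$ has to satisfy
\begin{equation}\label{eq:step}
 E_j\zeta_j=F_j\zeta_{<j}-T_j,
\end{equation}
where
\[
 E_j=\begin{pmatrix}\Xi_1\\ \vdots\\ \Xi_{j-1}\end{pmatrix},\qquad
 F_j=\begin{pmatrix}\Xi_j&&0\\ &\ddots&\\ 0&&\Xi_j\end{pmatrix},\qquad
 T_j=\begin{pmatrix}\Theta_{1j}\\ \vdots\\ \Theta_{j-1,j}\end{pmatrix}.
\]
As in \cite[Section~7]{FS}, the step \emph{succeeds} if \eqref{eq:step} is solvable without any further restriction on $\zeta_{<j}$. Since $\ker E_j=K_j$, the matrix $E_j$ has constant rank. Hence solvability at each point gives smooth local solutions, and we may work pointwise.

At a point $\rho\in\R_q$, let $A_j\subseteq(\N_q)^j$ be the set of solutions $(\zeta_1,\dots,\zeta_j)$ of the first $j$ steps, and let $L_j$ be the solution space of the corresponding homogeneous system. We put $A_0=L_0=\{0\}$. Dropping $\zeta_j$ defines maps $A_j\to A_{j-1}$ and $L_j\to L_{j-1}$.

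To express success by ranks, one must first remove the redundant components of $\zeta_{<j}$. Let the columns of $P_j$ be a basis of $L_{j-1}$, and call $\hat F_j=F_jP_j$ the \emph{contracted matrix}. The \emph{rank condition} is
\begin{equation}\label{eq:rank}
 \rank E_j=\rank\bigl(E_j\ \ \hat F_j\bigr).
\end{equation}
It says that $F_jL_{j-1}$ lies in the image of $E_j$, that is, $L_j\to L_{j-1}$ is surjective. If the earlier steps have succeeded, their solutions are $\zeta_{<j}=a+P_j\hat\zeta$ with a fixed $a\in A_{j-1}$ and arbitrary $\hat\zeta$. The right side of \eqref{eq:step} becomes $\hat F_j\hat\zeta-\hat T_j$ with $\hat T_j=T_j-F_ja$. The \emph{augmented rank condition}
\begin{equation}\label{eq:aug}
 \rank E_j=\rank\bigl(E_j\ \ \hat F_j\ \ {-\hat T_j}\bigr)
\end{equation}
therefore says that $A_j\to A_{j-1}$ is surjective, that is, step $j$ succeeds.

The homogeneous system does not involve the reference connection. If no reference connection exists, then the construction is impossible, and we regard \eqref{eq:aug} as violated. By \eqref{eq:D}, the projection $\R_{q+1}\to\R_q$ is not surjective in this case, so $\R_q$ is not involutive either.

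\begin{theorem}[{cf.\ \cite[Section~7]{FS}}]\label{thm:main}
Let the differential equation $\R_q$ be given in $\delta$-regular coordinates.
\begin{enumerate}
\item[\rm(i)] The symbol $\N_q$ is involutive if, and only if, \eqref{eq:rank} holds for $j=1,\dots,n$.
\item[\rm(ii)] The equation $\R_q$ is involutive if, and only if, \eqref{eq:aug} holds on $\R_q$ for $j=1,\dots,n$, that is, every step of Vessiot's construction succeeds.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\rho\in\R_q$. The kernel of $L_j\to L_{j-1}$ consists of the tuples $(0,\dots,0,\zeta_j)$ with $\zeta_j\in K_j$, and $L_n\cong\N_{q+1}$ by Lemma~\ref{lem:system}. Hence
\[
 \dim\N_{q+1}=\sum_{j=1}^n(\dim L_j-\dim L_{j-1})\le\sum_{j=1}^n\dim K_j,
\]
with equality exactly when all maps $L_j\to L_{j-1}$ are surjective. By Lemma~\ref{lem:test}, equality is Cartan's test. This proves (i).

If all maps $A_j\to A_{j-1}$ are surjective, then $A_n$ is not empty. Whenever $A_n$ is not empty, subtracting one of its elements and the truncations of this element identifies each map $A_j\to A_{j-1}$ with $L_j\to L_{j-1}$. So all conditions \eqref{eq:aug} hold at $\rho$ if, and only if, $A_n\ne\emptyset$ and Cartan's test holds at $\rho$. By Lemma~\ref{lem:system}, $A_n\ne\emptyset$ means that $\rho$ lies in the image of $\R_{q+1}$. An involutive equation has these two properties at every point by definition, and the converse is Proposition~\ref{prop:mult}.
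\end{proof}

\begin{remark}\label{rem:contraction}
The contraction carried out in \cite[Section~6 and Appendix~A]{FS} uses only some of the equations \eqref{eq:alg}. For $q=1$, these are the identifications of the $u^\alpha_h$-component of $\zeta_i$ with the $u^\alpha_i$-component of $\zeta_h$ when both derivatives are parametric. Read literally, the rank conditions there demand solvability for every $\zeta_{<j}$ obeying these identifications, even if it violates other equations of the earlier steps. They thus imply \eqref{eq:rank} and \eqref{eq:aug}, respectively. By Theorem~\ref{thm:main} they imply involution of the symbol and of the equation, as asserted in \cite{FS}. For $n\le2$ the two versions agree. For $n=3$, however, involution does not imply the literal conditions.
\end{remark}

\begin{example}
Consider the system $u_2=2u_1$, $u_3=3u_1$ for a function $u(x^1,x^2,x^3)$. Its indices are $0,1,1$ and $\rank M_2=5$, so Cartan's test holds. Every point of $\R_1$ is the jet of a solution $f(x^1+2x^2+3x^3)$. Thus the system is involutive, and the coordinates are $\delta$-regular. We have $\Xi_i=(-i)$ and $\Theta_{ij}=0$. As $u_1$ is the only parametric derivative, there is no identification, and
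\[
 \bigl(E_3\ \ F_3\bigr)=\begin{pmatrix}-1&-3&0\\-2&0&-3\end{pmatrix}
\]
has rank $2$, whereas $\rank E_3=1$. So the literal condition fails. Nevertheless the third step succeeds, because the second has already imposed $\zeta_2=2\zeta_1$. Accordingly,
\[
 \bigl(E_3\ \ \hat F_3\bigr)=\begin{pmatrix}-1&-3\\-2&-6\end{pmatrix}
\]
has rank $1$. The discrepancy goes back to \cite[Section~4]{FS}, where the coefficients of $3u_{12}-6u_{11}$ would count as obstructions to involution, although this expression is the multiplicative prolongation $3D_1(u_2-2u_1)$.
\end{example}

\section{The existence theorem for flat Vessiot connections}\label{sec:flat}

The flatness condition $[U_i,U_j]=0$ consists of \eqref{eq:alg} together with differential equations for the $\zeta_i$. This combined system is analysed in \cite[Section~8 and Appendices~B, C]{FS} for analytic involutive equations of first order. We avoid that analysis by constructing the leaves of the connection. For this we use the successive Cauchy problems familiar from the proof of the Cartan--K\"ahler theorem, with the initial point as a parameter.

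We need the Cauchy--Kovalevskaya theorem in the following form. If $g$ is analytic near $y_0$ and $G$ is analytic near $(0,y_0,g(y_0),\partial_yg(y_0))$, then the system $\partial_t\sv=G(t,y,\sv,\partial_y\sv)$ has an analytic solution near $(0,y_0)$ with $\sv(0,y)=g(y)$. Parameters may be included among the variables $y$.

\begin{theorem}\label{thm:flat}
An analytic involutive differential equation $\R_q$, given in $\delta$-regular coordinates, has an analytic flat Vessiot connection near each of its points.
\end{theorem}

\begin{proof}
Let first $q=1$. Suppose that the given point lies over $\xv=0$, and let $p$ range over a neighbourhood of it in the fibre of $\R_1$ over $0$. Put $\sv_0=\uv(p)$. For $k=1,\dots,n$, let $\sv_k(x^1,\dots,x^k;p)$ solve the Cauchy problem
\[
 \sv_k|_{x^k=0}=\sv_{k-1},\qquad
 \frac{\partial s_k^\alpha}{\partial x^k}=
 \begin{cases}
  u^\alpha_k(p),&u^\alpha_k\ \text{parametric},\\
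  \phi_{u^\alpha_k},&u^\alpha_k\ \text{principal}.
 \end{cases}
\]
The functions $\phi$ from \eqref{eq:cnf} are evaluated here at $(x^1,\dots,x^k,0,\dots,0)$, at $\sv_k$ and its derivatives with respect to $x^1,\dots,x^{k-1}$, and at the values $u^\gamma_k(p)$ of the parametric variables of class $k$. By induction, $\sv_k$ exists and is analytic in all its arguments, and its value and first derivatives at the origin are the corresponding coordinates of $p$. In particular, $\sv=\sv_n$ satisfies $j_1\sv(0;p)=p$.

For $z$ of class $k$, the function $\Phi_z\circ j_1\sv$ vanishes by construction on $x^{k+1}=\dots=x^n=0$; for $k=0$ this is just $p\in\R_1$. So the jets of $\sv$ at the origin satisfy all multiplicative equations. By Proposition~\ref{prop:mult}, all derivatives of $\Phi_z\circ j_1\sv$ vanish at the origin. By analyticity, $\sv(\,\cdot\,;p)$ is a solution.

The map $\Psi(\xv,p)=j_1\sv(\xv;p)$ therefore takes values in $\R_1$. It preserves $\xv$ and is the identity on the fibre over $0$, so it is a local diffeomorphism. The fields $U_i=\Psi_*\partial_{x^i}$ commute and project to $\partial_{x^i}$. They lie in $\V[\R_1]$, being tangent to prolonged solutions. Hence they define a flat Vessiot connection.

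For $q>1$, we regard $\R_q$ as a first-order equation for the unknowns $u^\alpha_\nu$, $|\nu|<q$, by setting $(u^\alpha_\nu)_i=u^\alpha_{\nu+1_i}$. This leaves the manifold, its Vessiot distribution and the spaces $K_j$ unchanged, and by \eqref{eq:bracket} it only adds zero rows to \eqref{eq:alg}. All steps thus still succeed. By the proof of Theorem~\ref{thm:main}, the first-order equation satisfies the hypotheses of Proposition~\ref{prop:mult}, which is all that was used above.
\end{proof}

\section{Conclusions}

The two requirements in the definition of involution play separate roles in Vessiot's construction. The absence of integrability conditions makes the linear system \eqref{eq:alg} consistent, and Cartan's test ensures that every partial solution extends to a complete one. Neither fact depends on a formula for the obstructions to involution. For concrete computations, the consequence of Remark~\ref{rem:contraction} is that the general solution of all earlier steps must be substituted before ranks are compared. Otherwise involutive equations may be rejected.

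\appendix
\section{Proof of Proposition~\ref{prop:mult}}\label{app}

Put $\|\nu\|=\sum_ii\nu_i$. A jet variable of order $q+r$, $r\ge1$, can be written as $D_\nu y$ with $y$ of order $q$, in general in several ways. Exactly one of them is multiplicative, meaning that $\nu_i=0$ for $i>\cls y$: the one in which $\nu$ collects the $r$ smallest differentiation indices. It is also the only one which minimises $\|\nu\|$. We call this minimum the \emph{weight} of the variable, and we call the variable principal or parametric according as the corresponding $y$ is.

\medskip\noindent
\emph{Step 1: the multiplicative equations are triangular.} A multiplicative prolongation with $|\nu|=r\ge1$ has the form
\[
 D_\nu\Phi_z=D_\nu z-\sum_y\frac{\partial\phi_z}{\partial y}\,D_\nu y+(\text{terms of order less than }q+r),
\]
where $y$ runs over parametric variables of order $q$. Here $D_\nu z$ is principal of weight $\|\nu\|$. Each $D_\nu y$ is either a multiplicative derivative of $y$, and then parametric, or of smaller weight. Hence, for arbitrary values of the parametric and lower-order variables, these equations determine the principal variables of order $q+r$ uniquely, in order of increasing weight.

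\medskip\noindent
\emph{Step 2: the first prolongation.} By Step~1, the solutions of the multiplicative equations with $|\nu|=1$ over a point of $\R_q$ form an affine space of dimension $\sum_kk\alpha_q^{(k)}$. This space contains the fibre of $\R_{q+1}$, which by our hypotheses and Lemma~\ref{lem:test} is a non-empty affine space of the same dimension. So the two coincide, and the parametric variables of order $q+1$ take arbitrary values on the fibre.

Let $j>\cls z$. The function $D_j\Phi_z$ is affine in the variables of order $q+1$, and those which occur have weight at most $\cls z$. We eliminate the principal ones, in order of decreasing weight, by subtracting multiples of multiplicative prolongations $D_i\Phi_y$ with $i\le\cls z$. The remainder is affine in the parametric variables of order $q+1$, with coefficients defined on $J_q\pi$, and it vanishes on $\R_{q+1}$. Its coefficients, including the constant term, therefore vanish on $\R_q$. Hadamard's lemma now gives an identity
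\begin{equation}\label{eq:reduce}
 D_j\Phi_z=\sum_{i<j}\sum_ya_{iy}D_i\Phi_y+\sum_yb_y\Phi_y,
\end{equation}
where $y$ runs over the principal variables in \eqref{eq:cnf} and $a_{iy}$, $b_y$ are smooth functions on $J_{q+1}\pi$.

\medskip\noindent
\emph{Step 3: all prolongations.} Suppose that a point of $J_{q+r}\pi$ satisfies the multiplicative equations with $|\nu|\le r$. We show by induction on $\|\nu\|$ that every $D_\nu\Phi_z$ with $|\nu|\le r$ vanishes there. If $D_\nu\Phi_z$ is not multiplicative, then $\nu=\lambda+1_j$ with $j>\cls z$, and we apply $D_\lambda$ to \eqref{eq:reduce}. By the Leibniz rule, the right side becomes a combination of functions $D_\kappa\Phi_y$ with $|\kappa|\le r$ and $\|\kappa\|\le\|\lambda\|+j-1<\|\nu\|$. These vanish by the induction hypothesis.

Thus the multiplicative equations define $\R_{q+r}$. By Step~1, every point of $\R_{q+r}$ then lifts to $\R_{q+r+1}$, and $\R_q$ is formally integrable.\qed

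\end{document}
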